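# A finiteness theorem for the de Rham-Witt complex with modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,D)$ be a proper $\mathbb Q$-modulus pair over a perfect field of characteristic $p>0$, with arbitrary singularities along $D$. We prove that the map from its Hodge-Witt cohomology with modulus $sD$ to that with modulus $s'D$ has an image of finite length whenever $s<s'$. We use no resolution of singularities and put no restriction on $p$ or on the dimension. As an application, the $p$-primary étale motivic cohomology of any smooth variety over a finite field has a ramification filtration by finite groups, and the cycle map modulo $p^n$ has finite image.

## Introduction

The Hodge-Witt sheaves $W_n\Omega^q$ are among the main examples of reciprocity sheaves, and Koizumi-Miyazaki [KoMi23] constructed them from $\mathbb Q$-modulus pairs. Their cohomology on a smooth variety $U$ usually has infinite length when $U$ is not proper. One purpose of a modulus is to cut such groups into finite pieces, by bounding the poles along a divisor $D$ on a compactification $X$ of $U$.

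The cohomology of a modulus pair is a colimit over all blow-ups of $X$ with center in $D$ [KMSY21]. Each term is the cohomology of a coherent sheaf, but this says nothing about the size of the colimit. The usual remedy is to assume resolution of singularities, so that the colimit can be computed on one smooth model. In this paper we prove a finiteness theorem without that assumption.

Let us describe the coefficients. Fix a perfect field $k$ of characteristic $p>0$. For an extension $K/k$ with a real valuation $v$ and for $s\in\mathbb R$, let $\mathrm{fil}_sW_n\Omega^q_K$ be the subgroup generated by the elements
$$
V^{i_0}[a_0]\,dV^{i_1}[a_1]\cdots dV^{i_q}[a_q],\qquad \sum_l p^{-i_l}v(a_l)>-s. \tag{0.1}
$$
Given a $\mathbb Q$-modulus pair $\mathcal X=(X,D)$, we impose this condition at all valuations centered on $D$, normalized by $v(D)=1$. This defines sheaves $W_n\Omega^q(s)$, and we write $H^i(\mathcal X,W_n\Omega^q(s))$ for their cdh cohomology. It agrees with the colimit over blow-ups (Proposition 5.5). For $n=1$ and $s=0$ it is the cdh Hodge cohomology of $U$ with compact support.

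**Theorem 1** (Theorem 5.4). *Let $\mathcal X$ be a proper $\mathbb Q$-modulus pair over $k$. For all $i,q,n$ and all real numbers $s<s'$, the image of*
$$H^i(\mathcal X,W_n\Omega^q(s))\to H^i(\mathcal X,W_n\Omega^q(s'))$$
*is a $W_n(k)$-module of finite length.*

For curves, the motivic Hasse-Arf theorem of [KoMi23] locates the moduli at which an invariant can change. Theorem 1 gives a weaker description that is valid in every dimension: Hodge cohomology decomposes into intervals of moduli, and only finitely many of these contain a given segment (Corollary 5.6). It also has the following arithmetic consequence.

**Theorem 2** (Corollary 5.7). *Let $U$ be a smooth variety over a finite field of characteristic $p$. Every proper modulus pair with interior $U$ defines an exhaustive filtration of $H^i_{\text{ét}}(U,\mathbb Z/p^n(q))$ by finite subgroups. The image of the cycle map*
$$H^i_{\mathcal M}(U,\mathbb Z/p^n(q))\to H^i_{\text{ét}}(U,\mathbb Z/p^n(q))$$
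*is finite for all $i,q,n$.*

One expects each group $H^i(\mathcal X,W_n\Omega^q(s))$ to have finite length. **We do not prove this.** Our argument loses an arbitrarily small amount of modulus, so it does not exclude infinitely many classes which survive only on shorter and shorter intervals.

The geometric input is the following substitute for resolution.

**Theorem 3** (Theorem 4.3). *Every valuation centered on $D$ factors through a smooth variety over $X$, after henselization and a finite separable extension with arbitrarily small different.*

Temkin [Tem13] uniformizes a valuation after a purely inseparable extension, but such an extension kills differential forms. We replace $y^{p^e}=x$ by $y^{p^e}+\lambda y=x$, and we pass from one extension to the other by a Taylor expansion. For a well-chosen $p$-basis $x$, the expansion converges with $v(\lambda)$ as small as we wish, independently of $e$. A trace argument then kills higher cohomology locally, at the cost of a small increase of the modulus.

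We now compare with earlier work. Hodge and Hodge-Witt sheaves with modulus were studied by Kelly-Miyazaki [KeMi23], Koizumi [Koi23] and Shiho [Shi24], whose passage from normal crossing pairs to general pairs assumes resolution. Koizumi-Miyazaki-Saito [KMS25] work with normal crossing pairs throughout. Merici-Rülling-Saito [MRS26] define tame de Rham-Witt sheaves on general pairs by conditions at valuations, as we do. They compare their cohomology with log crystalline cohomology under resolution; see also [ESS21]. Resolution is known in dimension at most three [CP19]. A proof for $p$ large relative to the dimension is sketched in [JS26], and a general proof is claimed in the preprint [Tia26]. We use none of these.

In rigid geometry, Bartenwerfer [Bar79] proved a bound on the torsion of the cohomology of bounded functions, which corresponds to $q=0$ and $s'-s$ large. Our passage from local to global follows the Cartan-Serre method, as in Scholze's almost finiteness theorem for the étale topology [Sch13].

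The paper is arranged as follows. In §1 we collect the results that we cite. In §2 we define the sheaves and study traces. In §3 we compute the cohomology of smooth schemes. In §4 we prove Theorem 3, and in §5 we deduce Theorems 1 and 2.

### Notations and conventions

- All schemes are quasi-compact and quasi-separated over $k$. Differential forms are taken over $k$. Fields count as valuation rings.
- A $\mathbb Q$-modulus pair is a separated $k$-scheme $X$ of finite type together with a positive rational multiple $D$ of an effective Cartier divisor, such that $X^\circ=X\setminus|D|$ is smooth. It is proper if $X$ is. Rescaling $s$, we may and do assume that $D$ is a Cartier divisor. We write $t$ for a local equation of $D$.
- Cohomology without a subscript is cdh cohomology, and $H^i(A,-)=H^i(\operatorname{Spec}A,-)$.

## 1. Preliminaries

### 1.1. The cdh topology

We use the following facts [GK15], [EHIK21]. Cdh cohomology commutes with filtered colimits of sheaves and of rings. Henselian valuation rings form a conservative family of points. For $f\colon Y\to X$, the stalk of $R^if_*G$ at such a ring $R$ is $H^i(Y\times_X\operatorname{Spec}R,G)$. The localizations of $R$ and its quotients by prime ideals are again henselian valuation rings. Hence direct images along closed immersions and quasi-compact open immersions are exact.

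Let $D$ be an effective Cartier divisor on $X$. If $G$ vanishes on all $D$-schemes, then its cohomology is unchanged by any proper finitely presented morphism which is an isomorphism outside $D$.

An *admissible blow-up* of $X$ is a blow-up in a finitely presented center supported on $D$. The limit $\mathfrak X$ of all admissible blow-ups is a spectral space. If $\mathcal O^+$ is a local ring of $\mathfrak X$, then $\mathcal O=\mathcal O^+[1/t]$ is a local ring of $X\setminus D$. Moreover, $\mathcal O^+$ is the inverse image of a valuation ring of the residue field of $\mathcal O$ [Tem11]. In all our applications, admissible blow-ups are finitely presented.

**Lemma 1.1.** *Suppose that $G$ vanishes on $D$-schemes, and that $H^i(\mathcal O^+,G)=0$ for all $i>0$ and all local rings $\mathcal O^+$ of $\mathfrak X$. Then $H^i(X,G)=\varinjlim_YH^i_{\rm Zar}(Y,G)$, where $Y$ runs over the admissible blow-ups.*

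*Proof.* We have $H^i(X,G)=H^i(Y,G)$. Take the colimit of the Leray spectral sequences for $Y_{\rm cdh}\to Y_{\rm Zar}$. Its $b$-th row is the cohomology of a sheaf on $\mathfrak X$ with stalks $H^b(\mathcal O^+,G)$. ∎

### 1.2. Valuation rings

Temkin proved that a valuation of a function field over $k$ is, after a finite purely inseparable extension, centered at a smooth point of a model dominating any given affine model [Tem13, Theorem 1.3.2]. Passing to the colimit gives the following.

**Theorem 1.2** (Temkin). *A perfect valuation ring containing $k$ is a filtered colimit of smooth $k$-algebras.*

A $k$-algebra $A$ is *Cartier smooth* if its cotangent complex is a flat module in degree $0$ and its inverse Cartier operators are isomorphisms. Smooth algebras are Cartier smooth. So are valuation rings, by results of Gabber-Ramero and Gabber; see [GR03, §6.5] and [KST21, Appendix A].

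For Cartier smooth $A$, the de Rham-Witt complex is saturated ([KM21, §2], [BLM21, §9.4]), and the structure theory of [Ill79, I.3] applies. Put $Z^q_n=F^nW_{n+1}\Omega^q_A\subset\Omega^q_A$. Thus $Z_0^q=\Omega^q$, the group $Z^q_1$ consists of the closed forms, and $Z^q_{n+1}=C^{-1}(Z^q_n)$. The sequences
$$0\to Z_1^{q-1}\to\Omega^{q-1}\xrightarrow{d}Z^q_{n+1}\xrightarrow{C}Z^q_n\to0\qquad(n\ge0),\tag{1.1}$$
$$0\to Z_n^{q-1}\to\Omega^{q-1}\xrightarrow{dV^{n-1}}W_n\Omega^q\xrightarrow{V}W_{n+1}\Omega^q\xrightarrow{F^n}Z^q_n\to0\qquad(n\ge1)\tag{1.2}$$
are exact. Moreover, $W_n\Omega^q_A$ has a natural finite filtration whose graded pieces are Frobenius twists of modules $\Omega^j_A$ or $d\Omega^j_A$. In particular, if $A$ is a domain, then $W_n\Omega^q_A$ injects into $W_n\Omega^q$ of its fraction field.

## 2. De Rham-Witt sheaves with modulus

### 2.1. The filtration

**Definition 2.1.** A *valued local ring* is a local $k$-algebra $\mathcal O$ with a non-trivial real valuation $v$ of its residue field $K$, trivial on $k$. We regard $v$ as a function $\mathcal O\to\mathbb R\cup\{\infty\}$ and define $\mathrm{fil}_sW_n\Omega^q_{\mathcal O}$ by (0.1).

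For $q=0$ this is Brylinski's filtration, up to indexing. For $n=1$ it is the filtration given by the Kähler seminorm of [Tem16].

If $R$ is a valuation ring and $t\in R$ is a non-zero non-unit, then $R[1/t]$ is a valued local ring for
$$v(a)=\sup\{M'/M\mid M>0,\ a^M\in t^{M'}R\}.$$

**Lemma 2.2.** *Let $\mathcal O$, $K$, $R$ and $t$ be as above.*

1. *$\mathrm{fil}_sW_n\Omega^q_{\mathcal O}$ is the inverse image of $\mathrm{fil}_sW_n\Omega^q_K$.*
2. *$\mathrm{fil}_s\Omega^q_{\mathcal O}$ is generated by the forms $a\operatorname{dlog}b_1\cdots\operatorname{dlog}b_q$ with $v(a)>-s$ and $b_l\in\mathcal O^\times$.*
3. *$\mathrm{fil}_0\Omega^q_{R[1/t]}=\operatorname{Ker}(\Omega^q_R\to\Omega^q_{R/\mathfrak q})$, where $\mathfrak q=\sqrt{tR}$.*

*Proof.* (1) The kernel of $W_n\Omega^q_{\mathcal O}\to W_n\Omega^q_K$ is generated by products as in (0.1) in which some $v(a_l)$ is infinite. The generators over $K$ lift to $\mathcal O$.

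(2) Write each non-unit $a_l$ as a difference of two units of large valuation, and use $db=b\operatorname{dlog}b$.

(3) Both sides embed into the forms over the fraction field. The kernel $J$ is the differential graded ideal generated by $\mathfrak q$, so $J\subset\mathrm{fil}_0$. By (2), it remains to show that $J$ is stable under multiplication by $\operatorname{dlog}b$ for $b\in R\cap R[1/t]^\times$.

Let $0\ne a\in\mathfrak q$. Since $b$ divides a power of $a$, we can write $b=a^mb'$ with $b'\in R$ dividing $a$. Then
$$a\operatorname{dlog}b=m\,da+(a/b')\,db'.$$
This lies in $J$, because $\mathfrak q$ is prime and so contains $b'$ or $a/b'$. Applying $d$ gives $da\operatorname{dlog}b\in J$. ∎

We give $Z^q_n$ the filtration induced from $\Omega^q$.

**Lemma 2.3.** *Let $\mathcal O$ be a Cartier smooth valued local ring. Then (1.1) and (1.2) remain exact after taking the steps of the filtration with indices $(ps,ps,ps,s)$ and $(p^ns,p^ns,ps,s,p^ns)$, respectively.*

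*Proof.* By Lemma 2.2 (1), the quotient complexes for $\mathcal O$ and for $K$ are the same. So we may assume $\mathcal O=K$. Consider the Rees algebra
$$G=\bigoplus_{r\in\mathbb R}\{a\in K\mid v(a)\ge-r\}\,u^r\subset K[u^{\mathbb R}].$$
It has a unique maximal homogeneous ideal. The localization at this ideal is the ring of the Gauss valuation with $v(u^r)=r$. Vanishing and flatness of graded modules can be checked after this localization, so $G$ is Cartier smooth.

Since $\mathbb F_p[u^{\mathbb R}]$ is perfect, §1.2 gives an injection
$$W_n\Omega^q_G\hookrightarrow W_n\Omega^q_{K[u^{\mathbb R}]}=\bigoplus_rW_n\Omega^q_K\cdot[u^r].$$
We have $V^i[au^r]=[u^{r/p^i}]V^i[a]$ and $d[u^r]=0$. Hence the image is graded. Its part of degree $r$ is generated by the products in (0.1) with $\sum p^{-i_l}v(a_l)\ge-r$.

By induction on $n$, a form over $G$ lies in $Z_n^q$ if and only if it does so over $K[u^{\mathbb R}]$. Now take the homogeneous parts of (1.1) and (1.2) for $G$, and pass to the union over $r<s$. ∎

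### 2.2. The sheaves

Let $D$ be an effective Cartier divisor on a scheme $X$, and let $\iota\colon X\setminus D\to X$ be the inclusion. We also write $W_n\Omega^q$ for the associated cdh sheaf.

**Definition 2.4.** We define $W_n\Omega^q(s)\subset\iota_*W_n\Omega^q$ to be the subsheaf generated by the following local sections. They are the products $V^{i_0}[a_0]\,dV^{i_1}[a_1]\cdots dV^{i_q}[a_q]$ for which there are integers $M>0$ and $M_l$ such that each $a_l^Mt^{M_l}$ is regular and $\sum_l p^{-i_l}M_l/M<s$.

The stalk at a henselian valuation ring $R$ is
$$
\begin{cases}0&\text{if }t=0,\\ W_n\Omega^q_R&\text{if }t\in R^\times,\\ \mathrm{fil}_sW_n\Omega^q_{R[1/t]}&\text{otherwise.}\end{cases}\tag{2.1}
$$
The sheaf $W_n\Omega^q(s)$ vanishes on $D$-schemes, and it is the union of the $W_n\Omega^q(r)$ with $r<s$. By Lemma 2.2 (3), $\Omega^q(0)$ is the kernel of the restriction of $\Omega^q$ to $D$. In particular, for $\varepsilon>0$ the inclusion factors as
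$$\Omega^q(0)\to\Omega^q\to\Omega^q(\varepsilon).\tag{2.2}$$

**Lemma 2.5.** *Let $G$ be $\Omega^q$ or $\Omega^q(s)$.*

1. *For any valuation ring $R$ over $X$, we have $H^i(R,G)=0$ for $i>0$. The group $G(R)$ is $\Omega^q_R$ or is given by (2.1), respectively.*
2. *For an étale map $A\to A'$ of rings over $X$, we have $H^i(A,G)\otimes_AA'\simeq H^i(A',G)$.*

*Proof.* Let $G_R$ be the module named in (1). A henselian local ring $R_1$ of an étale $R$-scheme is a henselian valuation ring. It has the same value group as a localization of $R$, and $\Omega^1_{R_1}=\Omega^1_R\otimes R_1$. By Lemma 2.2 (2), we get $G(R_1)=G_R\otimes_RR_1$. Thus the derived direct image of $G$ on the Nisnevich site of $R$ is the quasi-coherent sheaf given by $G_R$.

This proves (1). It also shows that $Rf_*G=G\otimes_AA'$ for $f\colon\operatorname{Spec}A'\to\operatorname{Spec}A$, and (2) follows by flatness. ∎

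### 2.3. Traces

Let $z$ be an element of a finite separable field extension, with characteristic polynomial $\prod_i(T-z_i)$. In the identity
$$\sum_{m\ge1}\operatorname{Tr}(z^{m-1}dz)\,w^m=-\operatorname{dlog}\prod_i(1-z_iw)\tag{2.3}$$
we treat $w$ as a constant. It shows that $\operatorname{Tr}(z^{m-1}dz)$ is an integral polynomial in the elementary symmetric functions $e_j$ of the $z_i$ and their differentials. This polynomial has weight $m$, where $e_j$ and $de_j$ have weight $j$.

**Lemma 2.6.** *Let $K$ be a real valued field and $L/K$ a finite separable extension. If $\omega\in\mathrm{fil}_s\Omega^q_L$ for every extension of $v$ to $L$, then $\operatorname{Tr}\omega\in\mathrm{fil}_s\Omega^q_K$.*

*Proof.* Let $K'$ be the maximal tame extension of the henselization of $K$. Let $\Lambda\subset\Omega^q_K$ be the module over the valuation ring generated by the forms $\operatorname{dlog}b_1\cdots\operatorname{dlog}b_q$. It is torsion-free, hence flat.

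Each $b\in K'^\times$ is a sum of elements of valuation at least $v(b)$, each of which is the product of a unit in an unramified extension and a root of order prime to $p$ of an element of $K$. It follows that
$$\mathrm{fil}_s\Omega^q_{K'}=\{a\in K'\mid v(a)>-s\}\otimes\Lambda.$$
By flatness, its intersection with $\Omega^q_K$ is $\mathrm{fil}_s\Omega^q_K$. So we may assume $K=K'$. The absolute Galois group is then a pro-$p$ group, and we may assume $[L:K]=p$.

We argue as in [BT73]. Polynomials of degree less than $p$ split over $K$. So for $y\in L\setminus K$, the group $L^\times$ is generated by $K^\times$ and the elements $y-b$ with $b\in K$. By the Steinberg relation, every symbol is a sum of symbols with at most one entry outside $K$. Since $v(\operatorname{Tr}c)\ge v(c)$, it remains to treat $\omega=c\operatorname{dlog}y$ with $v(c)>-s$ and $y\notin K$.

Write $c/y=\gamma\prod_j(y-b_j)$ with $\gamma,b_j\in K$. Choose $b\in\{0\}\cup\{b_j\}$ which maximizes $v(y-b)$, and put $z=y-b$. Expanding the product gives $c/y=\sum_i\gamma_iz^i$ with $\gamma_i\in K$ and $v(\gamma_iz^i)\ge v(c/y)$. We have
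$$\operatorname{Tr}\omega=\sum_i\gamma_i\operatorname{Tr}(z^idz)+\operatorname{Tr}(c/y)\,db.$$
Since $v(z)\ge v(y)$, we have $v(\gamma_i)+(i+1)v(z)\ge v(c)$. So the sum lies in $\mathrm{fil}_s$ by (2.3). The last term lies in $\mathrm{fil}_s$ because $v(b)\ge v(y)$. ∎

**Corollary 2.7.** *Let $A\to A_1$ be a finite, finitely presented map of rings over $X$ which is étale after inverting $t$. Then the trace induces a map $H^i(A_1,\Omega^q(s))\to H^i(A,\Omega^q(s))$.*

*Proof.* Let $f$ be the map of spectra, and let $R$ be a henselian valuation ring over $A$ with $t\ne0$. The cohomology of $A_1\otimes_AR$ equals that of the integral closure of $R$ in $A_1\otimes_AR[1/t]$. This closure is a finite product of henselian valuation rings. Hence $R^if_*\Omega^q(s)=0$ for $i>0$. By Lemmas 2.2 (1) and 2.6, the trace maps $f_*\Omega^q(s)$ into $\Omega^q(s)$. ∎

## 3. Cohomology of smooth schemes

The following statement is classical under resolution of singularities; see [HK18] for cdh differential forms in characteristic $p$. We need it without that assumption, so we include a proof. It is an algebraic form of the Mittag-Leffler decomposition by a Cauchy integral.

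**Proposition 3.1.** *For a smooth $k$-algebra $B$, we have $R\Gamma(B,\Omega^q)\simeq\Omega^q_B$.*

**Lemma 3.2.** *For a valuation ring $R$ over $k$, we have $R\Gamma(R[y],\Omega^q)\simeq\Omega^q_{R[y]}$.*

*Proof.* By a limit argument we may assume that $R$ has finite rank, and we use induction on the rank. Let $K$ be the fraction field of $R$ and put $L=K(y)$. If $R=K$, then all local rings of $R[y]$ are valuation rings, and Lemma 2.5 applies.

Otherwise choose $t\in R$ with $R[1/t]=K$, and put $J=\Omega^*(0)$ for the divisor of $t$. By the induction hypothesis for $R/\sqrt{tR}$, it suffices to prove that
$$R\Gamma(R[y],J)\simeq J(R)\otimes_k\Omega^*_{k[y]}.$$

(1) We first record a form of Gauss's lemma. Let $\kappa$ be a real valued field, and give $\kappa(u)$ the Gauss valuation. By Lemma 2.2 (2), $\mathrm{fil}_0\Omega^*_{\kappa(u)}$ is generated over the valuation ring by $\mathrm{fil}_0\Omega^*_\kappa$ and $du\wedge\mathrm{fil}_0\Omega^*_\kappa$. A primitive polynomial is a non-zero-divisor on $N[u]$ for any module $N$. Hence a form on $\kappa[u]$ lies in $\mathrm{fil}_0$ if and only if all its coefficients do. Taking $\kappa=K$ proves the claim in degree $0$.

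(2) The local rings $\mathcal O^+$ of the limit of the admissible blow-ups $Y$ of $\mathbb P^1_R$ are valuation rings of $L$. So Lemma 1.1 applies, by Lemma 2.5. The sheaf $J$ is quasi-coherent on $Y$. Its sections on an open subset are the forms over $L$ which lie in $J(\mathcal O^+)$ for all $\mathcal O^+$ centered on that subset. Let $Y_0\subset Y$ be the inverse image of $\mathbb A^1_R$. We show that $H^i_{\rm Zar}(Y_0,J)=0$ for $i>0$.

The closed fiber of $Y$ is a projective curve. By prime avoidance, some very ample line bundle has sections $s_0,s_1$ without common zero such that $s_1$ vanishes along the section $y=\infty$. They define a finite morphism $g=s_0/s_1\colon Y\to\mathbb P^1_R$. Adding a section divisible by $t$ to $s_0$, we may assume that $L/K(g)$ is separable.

The inverse image of the standard covering of $\mathbb P^1_R$ shows that quasi-coherent sheaves on $Y$ and $Y_0$ have no cohomology in degrees at least $2$. In particular $H^1$ is right exact, so $H^1_{\rm Zar}(Y_0,J)$ is generated over $R[y]$ by the image of $H^1_{\rm Zar}(Y,J)$. It therefore suffices to write each $\omega\in J(g^{-1}\mathbb G_m)$ as $\omega_\infty-\omega_0$ in such a way that, for every $\mathcal O^+$ centered on $Y_0$,
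$$g\in\mathcal O^+\Rightarrow\omega_\infty\in J(\mathcal O^+),\qquad g^{-1}\in\mathcal O^+\Rightarrow\omega_0\in J(\mathcal O^+).\tag{3.1}$$

(3) Write $g=P(y)/Q(y)$ with coprime $P,Q\in K[y]$. Then $\deg P>\deg Q$. Take a new variable $x$, and put $u=P(x)/Q(x)$ and
$$\xi=\operatorname{dlog}(x-y)\wedge\omega(x),\qquad \operatorname{Tr}_{L(x)/L(u)}\xi=du\wedge\varphi+\psi,$$
where $\varphi,\psi\in L(u)\otimes_L\Omega^*_L$.

The ring $L[x,1/Q(x)]$ equals $L[u][x]/(P(x)-uQ(x))$. So (2.3) shows that traces of regular forms are regular. Hence $\varphi$ has poles only at $u=0,g,\infty$. The covering is étale over $u=g$, and the only pole of $\xi$ over this point is $x=y$. There $\xi-\operatorname{dlog}(u-g)\wedge\omega(y)$ is regular. Thus
$$\varphi=\frac{\Phi(u)}{u^m(u-g)},\qquad\Phi\in\Omega^*_L[u],\qquad\operatorname{Res}_{u=g}\varphi\,du=\omega.$$
Put $\omega_\infty=-\operatorname{Res}_{u=\infty}\varphi\,du$ and $\omega_0=\operatorname{Res}_{u=0}\varphi\,du$. The residue theorem gives $\omega=\omega_\infty-\omega_0$.

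(4) We verify (3.1). Let $\kappa$ be the residue field of $\mathcal O=\mathcal O^+[1/t]$. Let $\mathcal O(u)$ be the local ring of $\mathcal O[u]$ at the generic point of the closed fiber. Then $\mathcal O(x)$ is finite étale over $\mathcal O(u)$, and $\xi$ is a regular form on $\mathcal O(x)$. Hence $\varphi\in\mathcal O(u)\otimes\Omega^*_{\mathcal O}$.

If $t$ is not a unit of $\mathcal O^+$, give $\kappa(u)$ the Gauss valuation. Any extension to $\kappa(x)$ restricts to a valuation of $K(x)$ centered on $g^{-1}\mathbb G_m$. So $\xi\in\mathrm{fil}_0$ for every extension, and $\operatorname{Tr}\xi\in\mathrm{fil}_0$ by Lemma 2.6.

Suppose that $g\in\mathcal O^+$. By these observations and (1), all coefficients of $\Phi$ lie in $J(\mathcal O^+)$. The residue at infinity is an $\mathcal O^+$-linear combination of them. If $g^{-1}\in\mathcal O^+$, the same argument applies to $\Phi/g$, the denominator $u^m(1-u/g)$, and the residue at $0$. ∎

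*Proof of Proposition 3.1.* For any $k$-algebra $A$, the map
$$R\Gamma(A,\Omega^*)\otimes_k\Omega^*_{k[y]}\to R\Gamma(A[y],\Omega^*)$$
is an isomorphism, since this can be checked at stalks, where it is Lemma 3.2. This proves the claim for polynomial rings. The general case follows from Lemma 2.5 (2). ∎

## 4. Local uniformization with small different

### 4.1. Taylor expansions

A finite $p$-basis $x=(x_1,\dots,x_h)$ of a field $K$ defines Hasse derivatives $\partial^{[\nu]}$ for $\nu\in\mathbb N^h$. They satisfy $\partial^{[\nu]}x^\mu=\binom\mu\nu x^{\mu-\nu}$. The operator $\partial^{[\nu]}$ is $K^{p^e}$-linear if all $\nu_i<p^e$.

**Lemma 4.1.** *Let $K$ be a complete real valued field with $[K:K^p]=p^h$. Suppose that $K$ has an element with valuation in $(0,\delta]$. Then there is a $p$-basis $x$ with $v(x_i)>0$ such that*
$$v(\partial^{[\nu]}a)\ge v(a)-2hp^2\delta\,|\nu|\qquad(a\in K,\ \nu\in\mathbb N^h).$$
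*It can be chosen in any dense subfield.*

*Proof.* Choose a tower $K^p=L_0\subset\dots\subset L_h=K$ of extensions of degree $p$. Each $L_{i-1}$ is closed in $L_i$. So we can choose $x_i\in L_i\setminus L_{i-1}$ such that
$$v(x_i-b)\le v(x_i)+\delta\quad\text{for all }b\in L_{i-1}.$$
Multiplying by an element of $L_0$, we arrange that $0<v(x_i)\le p\delta$.

The same inequality holds for every $b$ of degree less than $p$ over $L_{i-1}$. Indeed, all conjugates of $b$ have the same distance from the purely inseparable element $x_i$, and their average lies in $L_{i-1}$.

Let $\vartheta=x_i\,d/dx_i$ act on $L_i$ over $L_{i-1}$. For $0\ne f=\sum_{m<p}f_mx_i^m$, we have $\vartheta f/f=\sum_bx_i/(x_i-b)$, where $b$ runs over the roots of the polynomial $\sum f_mT^m$. Hence $v(\vartheta f)\ge v(f)-\delta$. Since $f_mx_i^m=(1-(\vartheta-m)^{p-1})f$, we get $v(f_m)\ge v(f)-p^2\delta$.

Put $\delta'=hp^2\delta$. Going down the tower, we find that every $a\in K$ has an expansion
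$$a=\sum_{0\le\mu_i<p}a_\mu^px^\mu,\qquad v(a_\mu^p)\ge v(a)-\delta'.$$
This property is preserved by small perturbations of $x$, so we may take $x$ in a given dense subfield.

Iterating $e$ times gives $a=\sum_{\mu_i<p^e}a_\mu^{p^e}x^\mu$ with
$$v(a_\mu^{p^e})\ge v(a)-(1+p+\dots+p^{e-1})\delta'\ge v(a)-2p^{e-1}\delta'.$$
For $\nu\ne0$, choose $e$ with $p^{e-1}\le\max_i\nu_i<p^e$, and apply $\partial^{[\nu]}$ to this expansion. ∎

### 4.2. Approximate factorizations

Let $A$ be a $k$-algebra and $t\in A$ a non-zero-divisor. We call $(A,t)$ *standard of level $a\ge1$* if there are a surjection $k[T_1,\dots,T_l]\to A$, a lift of $t$, and elements $f_1,\dots,f_r$ of the kernel such that:

- the $f_i$ generate the kernel after inverting $t$;
- $t^a\in(\Delta,f_1,\dots,f_r)$, where $\Delta=\det(\partial f_i/\partial T_j)_{i,j\le r}$.

The next lemma is a form of the Newton method of Néron, Tougeron and Elkik; see [Elk73].

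**Lemma 4.2.** *Let $(A,t)$ be standard of level $a$, and put $N=2a+2$. Let $S$ be a $t$-torsion-free $A$-algebra which is henselian along $t$. Suppose that $A\to S/t^N$ factors as*
$$A\xrightarrow{\phi}B_0/t_0^N\to S/t^N,$$
*where $B_0$ is smooth over $k$ and $(\phi(t))=(t_0)$. Then $A\to S$ factors through a smooth $B_0$-algebra $B$ with $tB=t_0B$.*

*Proof.* Lift $B_0\to S/t^N$ to $B_0\to S$. Then $t_0S=tS$. We may invert elements which are units modulo $t_0$, and we may discard the components of $B_0$ on which $t_0$ vanishes. Choose $b\in B_0^l$ lifting $\phi(T)$. Then $f(b)\equiv0\bmod t_0^N$. After localizing, $t(b)$ is a unit multiple of $t_0$, and $\Delta(b)$ divides $t_0^a$.

Write the Jacobian matrix of $f$ at $b$ as $(J_1\mid J_2)$ with $J_1$ square, and split the variables as $T=(T',T'')$ accordingly. The matrix $t_0^aJ_1^{-1}$ has entries in $B_0$. Substitute
$$T'=b'+t_0^{2a+1}J_1^{-1}(w'-J_2w''),\qquad T''=b''+t_0^{2a+1}w''.$$
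All increments are divisible by $t_0^{a+1}$. So Taylor's formula gives
$$f(T)=t_0^{2a+1}\bigl(w'+t_0H(w)\bigr),\qquad H\in B_0[w]^r.$$
Let $B$ be the localization of $B_0[w]/(w'+t_0H)$ at $\det(1+t_0\,\partial H/\partial w')$ and at $t(T)/t_0$. Both elements are units modulo $t_0$. The algebra $B$ is étale over $B_0[w'']$, and $t(T)$ is a non-zero-divisor in $B$. Hence $T$ defines a map $A\to B$.

The image of $T$ under $A\to S$ is congruent to $b$ modulo $t_0^N$. So the substitution can be solved for $w$ in $S$. Since $S$ is $t$-torsion-free, the solution defines the required map $B\to S$. ∎

### 4.3. The uniformization theorem

Let $(X,D)$ be a modulus pair, and let $\mathcal O^+$ be a local ring of $\mathfrak X$ at a point over $D$. Put $\mathcal O=\mathcal O^+[1/t]$, and let $\mathcal O^{+h}$ be the henselization of $\mathcal O^+$. For a finite étale $\mathcal O$-algebra $\mathcal O_1$, we write $\mathcal O_1^+$ for the integral closure of $\mathcal O^+$ in $\mathcal O_1$.

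**Theorem 4.3.** *Let $A\subset\mathcal O^+$ be a finitely generated $k$-subalgebra containing $t$. Let $\varepsilon>0$, and let $Q$ be a power of $p$. Then there is a finite étale $\mathcal O$-algebra $\mathcal O_1$ with the following properties.*

1. *There is $c\in\mathcal O_1$ with $\operatorname{Tr}_{\mathcal O_1/\mathcal O}(c)=1$ such that $c^Mt^{M'}\in\mathcal O_1^+$ for some positive integers with $M'/M<\varepsilon$.*
2. *The map $A\to\mathcal O_1^+\otimes_{\mathcal O^+}\mathcal O^{+h}$ factors through a smooth $k$-algebra $B$ in which $t$ is a unit times a $Q$-th power.*

*Proof.* (i) *Reductions.* We may enlarge $A$, so we assume that $\mathcal O$ is a localization of $A$. Take a presentation of $A$. Since $\mathcal O$ is a local ring of a smooth scheme, there is a polynomial $g$, invertible in $\mathcal O$, after inverting which the kernel is generated by polynomials with an invertible maximal Jacobian minor. We have $t^j/g\in\mathcal O^+$ for large $j$. Adjoining this element, with the equation $gT_0=t^j$, makes $(A,t)$ standard. Let $N$ be the integer of Lemma 4.2.

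Fix a small $\delta>0$. If the value group of the residue field of $\mathcal O$ is dense, put $\mathcal O_0=\mathcal O$ and $m=1$. Otherwise, obtain $\mathcal O_0$ by adjoining an $m$-th root of a lift of a uniformizer, with $m$ large and prime to $p$. In both cases $\mathcal O_0$ is a valued local ring whose residue field $K_0$ has an element $\varpi$ with $0<v(\varpi)\le\delta$. The ring $\mathcal O_0^+$ is the inverse image of a valuation ring $K_0^+$.

Let $K$ be the completion of $K_0$, and let $R\subset K$ be the closure of $K_0^+$. Then $R$ is a valuation ring containing every element of positive valuation. The subfield $K^pK_0$ is finite over $K^p$, hence closed, and it is dense. So $[K:K^p]=p^h$ with $h\le\dim X$.

Choose $x_1,\dots,x_h\in K_0$ by Lemma 4.1. Choose a power $\lambda$ of $\varpi$ with
$$2hp^2\delta<v(\lambda)\le(2hp^2+1)\delta.$$
We take $\delta$ so small that $h\,v(\lambda)<\varepsilon$.

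(ii) *The smooth algebra.* By Lemma 4.1, the ring homomorphism
$$\tau(a)=\sum_\nu\partial^{[\nu]}(a)\,\lambda^{|\nu|}z^\nu$$
maps $R$ to power series over $R$ whose coefficients tend to zero. For $a\neq0$, the non-constant coefficients of $\tau(a)/a$ have positive valuation. We obtain a map $\tau\colon R\to R[z]/t^N$ with $(\tau(t))=(t)$.

By Theorem 1.2, the perfection of $R$ is a filtered colimit of smooth algebras. So we can find:

- a smooth algebra $B_1$ and a map $B_1\to R^{1/p^e}$, for some $e\ge1$;
- an element $\theta\in B_1$ mapping to $t^{1/Q}$;
- a map $\phi\colon A\to B_1[z]/t_0^N$, where $t_0=\theta^Q$, which lifts $\tau|_A$ and satisfies $(\phi(t))=(t_0)$.

(iii) *The covering.* Lift $x_i$ and $\lambda$ to $\mathcal O_0^+$, and put
$$\mathcal O_1=\mathcal O_0[y_1,\dots,y_h]/(y_i^{p^e}+\lambda y_i-x_i)_{i}.$$
This algebra is finite étale, since $\lambda\in\mathcal O_0^\times$. By Euler's formula, the element
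$$c=m^{-1}\lambda^{-h}\prod_iy_i^{p^e-1}$$
has trace $1$ over $\mathcal O$. We have $\lambda^hc\in\mathcal O_1^+$ and $h\,v(\lambda)<\varepsilon$. This proves (1).

Put $K_1=\mathcal O_1\otimes_{\mathcal O_0}K$, and let $R_1$ be the integral closure of $R$ in $K_1$. It is an open subring, and $\mathcal O_1$ has dense image in $K_1$. Integrality is detected by the characteristic polynomial, so the inverse image of $R_1$ is $\mathcal O_1^+$. Therefore
$$\mathcal O_1^+/t^N\simeq R_1/t^N.$$

(iv) *Comparison with the inseparable extension.* Define $\sigma\colon K\to K_1$ by the convergent series
$$\sigma(a)=\sum_\nu\partial^{[\nu]}(a)\,(-\lambda y)^\nu.$$
This is a ring homomorphism, and $\sigma(a)/a\in R[y]^\times$ for $a\ne0$. We have
$$\sigma(x_i)=x_i-\lambda y_i=y_i^{p^e}.$$
Since $x$ is a $p$-basis, $\sigma$ extends to $K^{1/p^e}$ by $x_i^{1/p^e}\mapsto y_i$. It maps $R^{1/p^e}$ into $R_1$, because $R_1$ is integrally closed. Extend it further to $R^{1/p^e}[z]$ by $z_i\mapsto(\lambda/\sigma(\lambda))y_i$.

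The rule $\partial^{[\mu]}\partial^{[\nu]}=\binom{\mu+\nu}{\nu}\partial^{[\mu+\nu]}$ gives
$$\sum_\nu\sigma(\partial^{[\nu]}a)(\lambda y)^\nu=\sum_\mu\partial^{[\mu]}(a)(\lambda y-\lambda y)^\mu=a.$$
Hence the composite
$$A\xrightarrow{\phi}B_1[z]/t_0^N\to R^{1/p^e}[z]/t^N\xrightarrow{\sigma}R_1/t^N\simeq\mathcal O_1^+/t^N$$
is the canonical map.

The ring $S=\mathcal O_1^+\otimes_{\mathcal O^+}\mathcal O^{+h}$ is $t$-torsion-free. It is integral over a henselian local ring, hence henselian along $t$. Now Lemma 4.2 with $B_0=B_1[z]$ proves (2). ∎

## 5. Finiteness

### 5.1. Hodge cohomology

Let $\mathcal X=(X,D)$ be a modulus pair, and fix $q$. For an admissible blow-up $Y$, let $\mathcal H^b_Y(s)$ be the Zariski sheaf on $Y$ associated to $H^b(-,\Omega^q(s))$. By Lemma 2.5, it is quasi-coherent and commutes with étale base change.

**Proposition 5.1.** *Let $Y$ be an admissible blow-up of $X$, and let $s<s'$. Then there is an admissible blow-up $f\colon Y'\to Y$ such that the map $f^{-1}\mathcal H^b_Y(s)\to\mathcal H^b_{Y'}(s')$ is zero for all $b>0$.*

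*Proof.* Let $\operatorname{Spec}A\subset Y$ be an affine open subset on which $D$ is defined by $t$. Let $\mathcal O^+$ be a local ring of $\mathfrak X$ centered on it. Write $\mathcal O^{+h}$ as a filtered colimit of $A$-algebras $A'$, each étale over an admissible blow-up. We claim that for some $A'$ the map
$$H^b(A,\Omega^q(s))\to H^b(A',\Omega^q(s'))\tag{5.1}$$
is zero for all $b>0$. This suffices, since étale maps are open and flat, $\mathfrak X$ is spectral, and $Y$ is covered by finitely many such $\operatorname{Spec}A$.

If $t$ is a unit of $\mathcal O^+$, the claim follows from Proposition 3.1. Otherwise, apply Theorem 4.3 to the image of $A$, with $\varepsilon=(s'-s)/2$ and $Q>1/\varepsilon$. Passing to a finite stage of the colimit, we obtain the following data:

- a finite $A'$-algebra $A_1$ which is étale after inverting $t$;
- a factorization $A\to B\to A_1$ with $B$ smooth;
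- an element $c\in A_1[1/t]$ of trace $1$, with $c^Mt^{M'}$ regular and $M'/M<\varepsilon$.

Multiplication by $c$ raises the index of the filtration by at most $\varepsilon$. By Corollary 2.7, the map (5.1) is the composite
$$
\begin{aligned}
H^b(A,\Omega^q(s))&\to H^b(B,\Omega^q(s))\xrightarrow{\alpha}H^b(B,\Omega^q(s+\varepsilon))\\
&\to H^b(A_1,\Omega^q(s+\varepsilon))\xrightarrow{\operatorname{Tr}(c\,\cdot\,)}H^b(A',\Omega^q(s')).
\end{aligned}
$$
Write $tB=\theta^QB$, and choose an integer $j$ with $s\le j/Q<s+\varepsilon$. Over $B$, multiplication by $\theta^j$ identifies $\Omega^q(r)$ with $\Omega^q(r-j/Q)$. So (2.2) shows that $\alpha$ factors through $H^b(B,\Omega^q)$. This group is zero by Proposition 3.1. ∎

**Proposition 5.2.** *If $\mathcal X$ is proper and $s<s'$, then the map $H^i(\mathcal X,\Omega^q(s))\to H^i(\mathcal X,\Omega^q(s'))$ has finite rank.*

*Proof.* We first show that $\mathcal H^0_Y(s')$ is coherent for every $Y$. By Proposition 3.1, its sections are regular forms on open subsets of $X^\circ$. Their poles along the finitely many boundary divisors of the normalization of $Y$ have bounded order. So it is a quasi-coherent subsheaf of the direct image of a coherent reflexive sheaf on the normalization.

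Choose $s=s_0<\dots<s_i\le s'$. By Proposition 5.1, choose admissible blow-ups $X=Y_0\leftarrow\dots\leftarrow Y_i$ such that $\mathcal H^b_{Y_l}(s_l)$ maps to zero in $\mathcal H^b_{Y_{l+1}}(s_{l+1})$ for $b>0$. Consider the Leray spectral sequences
$$E_2^{a,b}=H^a_{\rm Zar}(Y_l,\mathcal H^b_{Y_l}(s_l))\Rightarrow H^{a+b}(\mathcal X,\Omega^q(s_l)).$$
The map from the $l$-th spectral sequence to the next is zero in the rows $b>0$. So, for $a<i$, it sends the $a$-th step of the Leray filtration on $H^i$ into the $(a+1)$-st step. After $i$ steps, the image of $H^i(\mathcal X,\Omega^q(s))$ lies in the image of $H^i_{\rm Zar}(Y_i,\mathcal H^0_{Y_i}(s'))$. This space is finite-dimensional because $Y_i$ is proper. ∎

### 5.2. Hodge-Witt cohomology

We call a direct system of sheaves $(G(s))_s$ *almost finite* if $H^i(X,G(s))\to H^i(X,G(s'))$ has an image of finite length for all $i$ and all $s<s'$. This property is unaffected by rescaling $s$, and by Frobenius twists since $k$ is perfect.

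**Lemma 5.3.** *If all but one of the terms of a finite exact sequence of direct systems are almost finite, then so is the remaining term.*

*Proof.* We may assume that the sequence is short. Consider three consecutive terms $M'\to M\to M''$ of the long exact cohomology sequence, where the outer ones have transition maps with images of finite length. Let $s<r<s'$. The kernel of $M(s)\to M''(r)$ has finite colength. Its image in $M(r)$ comes from $M'(r)$, so its image in $M(s')$ has finite length. ∎

**Theorem 5.4.** *For a proper $\mathbb Q$-modulus pair $\mathcal X$, the system $(W_n\Omega^q(s))_{s\in\mathbb R}$ is almost finite for all $n$ and $q$.*

*Proof.* Put $Z^q_n(s)=\iota_*Z^q_n\cap\Omega^q(s)$. By (2.1) and Lemma 2.3, we have exact sequences of sheaves
$$0\to Z_1^{q-1}(ps)\to\Omega^{q-1}(ps)\to Z^q_{n+1}(ps)\to Z^q_n(s)\to0,\tag{5.2}$$
$$0\to Z_n^{q-1}(p^ns)\to\Omega^{q-1}(p^ns)\to W_n\Omega^q(ps)\to W_{n+1}\Omega^q(s)\to Z^q_n(p^ns)\to0.\tag{5.3}$$
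The systems $Z^q_0=\Omega^q$ are almost finite by Proposition 5.2. We now apply Lemma 5.3 three times. Sequence (5.2) with $n=0$ and induction on $q$ show that $Z_1^q$ is almost finite. Sequence (5.2) and induction on $n$ give the same for $Z_n^q$. Finally, (5.3) and induction on $n$ give the same for $W_n\Omega^q$. ∎

**Proposition 5.5.** *For any $\mathbb Q$-modulus pair $\mathcal X$, we have*
$$H^i(\mathcal X,W_n\Omega^q(s))=\varinjlim_YH^i_{\rm Zar}(Y,W_n\Omega^q(s)),$$
*where $Y$ runs over the admissible blow-ups.*

*Proof.* We have $\Omega^q(s)=\bigcup_{r<s}\Omega^q(r)$. So Proposition 5.1 shows that $\Omega^q(s)$ has no higher cohomology on the local rings of $\mathfrak X$. The induction in the proof of Theorem 5.4 uses only extensions and cokernels of monomorphisms, and these preserve this property. Now apply Lemma 1.1. ∎

### 5.3. Applications to ramification filtrations

For an interval $I\subset\mathbb R$, let $k_I$ be the direct system which is $k$ on $I$ and $0$ elsewhere, with identity transition maps inside $I$.

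**Corollary 5.6.** *Let $\mathcal X$ be a proper $\mathbb Q$-modulus pair.*

1. *The system $s\mapsto H^i(\mathcal X,\Omega^q(s))$ is a direct sum of systems $k_I$, where $I=(a,b]\cap\mathbb R$ and $-\infty\le a<b\le\infty$. Only finitely many of these intervals contain a given segment of positive length.*
2. *The images of the groups $H^i(\mathcal X,W_n\Omega^q(s))$ form an exhaustive filtration of $H^i_{\rm Zar}(X^\circ,W_n\Omega^q)$ by modules of finite length. It has only finitely many jumps below any given bound.*

*Proof.* (1) We use [CCS16, Corollary 3.6]. It says that if a system $M$ of vector spaces indexed by $\mathbb R$ has transition maps of finite rank for $s<s'$, then its subsystem $s\mapsto\sum_{r<s}\operatorname{Im}(M(r)\to M(s))$ is a direct sum of systems $k_I$. In our case $M(s)=\varinjlim_{r<s}M(r)$. So the subsystem is $M$, and the intervals have the stated form. The last assertion is Proposition 5.2.

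(2) By Proposition 3.1, (1.1) and (1.2), the Zariski and cdh cohomology of $W_n\Omega^q$ on $X^\circ$ agree. The union of the sheaves $W_n\Omega^q(s)$ is $\iota_*W_n\Omega^q$, and $\iota_*$ is exact. The claim now follows from Theorem 5.4. ∎

**Corollary 5.7.** *Let $k$ be finite, and let $\mathcal X$ be a proper $\mathbb Q$-modulus pair with interior $U$. Then $H^i_{\text{ét}}(U,\mathbb Z/p^n(q))$ has a natural exhaustive filtration by finite subgroups $\mathrm{fil}_s$, indexed by $s>0$. Every $\mathrm{fil}_s$ contains the image of $H^i_{\mathcal M}(U,\mathbb Z/p^n(q))$.*

*Proof.* Let $\nu\subset W_n\Omega^q$ be the subsheaf generated by the symbols $\operatorname{dlog}[b_1]\cdots\operatorname{dlog}[b_q]$, in the topology under consideration. On $U$ we have $\mathbb Z/p^n(q)\simeq\nu[-q]$ for both the Zariski and the étale topology ([GL00], [Mor19, Theorem 1.2]). In the étale topology, $\nu$ is resolved by the complex
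$$\mathcal C=\bigl[W_n\Omega^q\xrightarrow{1-F}W_n\Omega^q/dV^{n-1}\Omega^{q-1}\bigr]$$
[CSS83, §1]. Its terms are quasi-coherent over $W_n\mathcal O$. As in the previous proof, its étale, Zariski and cdh cohomology on $U$ agree.

For $s>0$, put
$$\mathcal C(s)=\bigl[W_n\Omega^q(s)\xrightarrow{1-F}W_n\Omega^q(ps)/dV^{n-1}\Omega^{q-1}(p^ns)\bigr].$$
By (5.3), this is a subcomplex of $\iota_*\mathcal C$, and the union over all $s$ is $\iota_*\mathcal C$. We define $\mathrm{fil}_s$ to be the image of $H^{i-q}(X,\mathcal C(s))$.

Both terms of $\mathcal C(s)$ are almost finite, by the proof of Theorem 5.4. Since $k$ is finite, modules of finite length are finite groups, and the proof of Lemma 5.3 applies to the additive map $1-F$. Hence $\mathrm{fil}_s$ is finite.

Finally, $\operatorname{dlog}[b]=[b^{-1}]\,d[b]$ shows that $\iota_*\nu\subset W_n\Omega^q(s)$ for $s>0$. So the cycle map factors as
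$$H^{i-q}_{\rm Zar}(U,\nu)\to H^{i-q}(X,\iota_*\nu)\to H^{i-q}(X,\mathcal C(s))\to H^{i-q}_{\text{ét}}(U,\nu).\qquad∎$$

By Nagata compactification and a blow-up of the boundary, every smooth variety is the interior of a proper modulus pair. This gives Theorem 2.

## References

- [Bar79] W. Bartenwerfer. *Die höheren metrischen Kohomologiegruppen affinoider Räume*. Math. Ann. 241 (1979).
- [BLM21] B. Bhatt, J. Lurie, A. Mathew. *Revisiting the de Rham-Witt complex*. Astérisque 424 (2021).
- [BT73] H. Bass, J. Tate. *The Milnor ring of a global field*. Lecture Notes in Math. 342 (1973).
- [CCS16] F. Chazal, W. Crawley-Boevey, V. de Silva. *The observable structure of persistence modules*. Homology Homotopy Appl. 18 (2016).
- [CP19] V. Cossart, O. Piltant. *Resolution of singularities of arithmetical threefolds*. J. Algebra 529 (2019).
- [CSS83] J.-L. Colliot-Thélène, J.-J. Sansuc, C. Soulé. *Torsion dans le groupe de Chow de codimension deux*. Duke Math. J. 50 (1983).
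- [EHIK21] E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly. *Cdh descent, cdarc descent, and Milnor excision*. Math. Ann. 379 (2021).
- [Elk73] R. Elkik. *Solutions d'équations à coefficients dans un anneau hensélien*. Ann. Sci. ÉNS 6 (1973).
- [ESS21] V. Ertl, A. Shiho, J. Sprang. *Integral $p$-adic cohomology theories of open and singular varieties*. Preprint, 2021.
- [GK15] O. Gabber, S. Kelly. *Points in algebraic geometry*. J. Pure Appl. Algebra 219 (2015).
- [GL00] T. Geisser, M. Levine. *The $K$-theory of fields in characteristic $p$*. Invent. Math. 139 (2000).
- [GR03] O. Gabber, L. Ramero. *Almost ring theory*. Lecture Notes in Math. 1800 (2003).
- [HK18] A. Huber, S. Kelly. *Differential forms in positive characteristic, II*. Algebra Number Theory 12 (2018).
- [Ill79] L. Illusie. *Complexe de de Rham-Witt et cohomologie cristalline*. Ann. Sci. ÉNS 12 (1979).
- [JS26] *Report on the first Jane Street Math+AI Workshop*. arXiv:2612.50916.
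- [KeMi23] S. Kelly, H. Miyazaki. *Hodge cohomology with a ramification filtration, I, II*. arXiv:2306.06838, arXiv:2306.06864.
- [KM21] S. Kelly, M. Morrow. *$K$-theory of valuation rings*. Compos. Math. 157 (2021).
- [KMS25] J. Koizumi, H. Miyazaki, S. Saito. *Motivic homotopy theory with ramification filtrations*. arXiv:2504.02223.
- [KMSY21] B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki. *Motives with modulus, I*. Épijournal Géom. Algébrique 5 (2021).
- [Koi23] J. Koizumi. *Blow-up invariance of cohomology theories with modulus*. arXiv:2306.14803.
- [KoMi23] J. Koizumi, H. Miyazaki. *A motivic construction of the de Rham-Witt complex*. arXiv, January 2023.
- [KST21] M. Kerz, F. Strunk, G. Tamme. *Towards Vorst's conjecture in positive characteristic*. Compos. Math. 157 (2021).
- [Mor19] M. Morrow. *$K$-theory and logarithmic Hodge-Witt sheaves of formal schemes in characteristic $p$*. Ann. Sci. ÉNS 52 (2019).
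- [MRS26] A. Merici, K. Rülling, S. Saito. *A construction of tame sheaves and tame de Rham-Witt cohomology*. arXiv:2605.20858.
- [Sch13] P. Scholze. *$p$-adic Hodge theory for rigid-analytic varieties*. Forum Math. Pi 1 (2013).
- [Shi24] A. Shiho. *Blow-up invariance for Hodge-Witt sheaves with modulus*. arXiv:2405.07849.
- [Tem11] M. Temkin. *Relative Riemann-Zariski spaces*. Israel J. Math. 185 (2011).
- [Tem13] M. Temkin. *Inseparable local uniformization*. J. Algebra 373 (2013).
- [Tem16] M. Temkin. *Metrization of differential pluriforms on Berkovich analytic spaces*. In: Nonarchimedean and tropical geometry, Springer (2016).
- [Tia26] C. Tian. *Resolution of singularities in positive characteristic: Frobenius-Hasse towers and exceptional-history descent*. arXiv:2608.20066.
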